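\documentclass[10pt,a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{theo}[prop]{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[prop]{Remark}
\newtheorem{definition}[prop]{Definition}
\newtheorem{example}[prop]{Example}

\newcommand{\pmat}[1]{\begin{pmatrix}#1\end{pmatrix}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbC}{\mathbb{C}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\Imag}{Im}

\begin{document}

\title{Graph Subspaces of Hamiltonians and the Coupled\\
  Riccati Equations of Differential Games}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}
  \parbox{11cm}{\small \textbf{Abstract.}
    Feedback Nash equilibria of linear-quadratic differential games are
    governed by coupled Riccati equations.
    For $N$ players with nonnegative costs, these equations are shown to be
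    solvable on time intervals of any length, provided that nobody weights
    the control of another player more than $(2N-1)/(N-1)$ times as heavily
    as that player does. The constant is optimal for every $N$.
    The proof compares volumes on graph subspaces of Hamiltonians, measured
    in an indefinite inner product. It extends to Hilbert spaces under a
    trace condition.
    Under controllability and definiteness assumptions, stabilising
    solutions of the coupled algebraic equations are obtained too.
  } \\[1.5ex]
  \parbox{11cm}{\small\textbf{Keywords.}
    Coupled Riccati equations, Hamiltonian, graph subspace,
    indefinite inner product, differential game, Nash equilibrium.
  } \\[1.5ex]
  \parbox{11cm}{\small\textbf{Mathematics Subject Classification.}
    Primary 49N70; Secondary 15A24, 47A62, 49N10, 91A23.}
\end{center}

\section{Introduction}

The subject of this article is the system of $N\geq2$ coupled Riccati equations
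\begin{equation}\label{eq:cre}
  -P_j'=F^*P_j+P_jF+C_j,\qquad P_j(\tau)=G_j,\qquad j=1,\dots,N,
\end{equation}
for selfadjoint operators $P_j(t)$, $0\leq t\leq\tau$, on a Hilbert space $H$,
where
\begin{equation}\label{eq:def}
  K_k=B_k^*P_k,\qquad F=A-\sum_{k=1}^NB_kK_k,\qquad
  C_j=Q_j+\sum_{k=1}^NK_k^*R_{jk}K_k.
\end{equation}
Here $B_k$ maps a Hilbert space $U_k$ into $H$, the weights $Q_j,G_j$ are
nonnegative, $R_{jk}$ is selfadjoint on $U_k$, and $R_{kk}=I$.
The system was derived by Starr and Ho \cite{starr-ho} for the game with
dynamics $x'=Ax+\sum_kB_ku_k$ in which player $j$ chooses $u_j$ so as to minimise
\begin{equation}\label{eq:cost}
  (G_jx(\tau)|x(\tau))
  +\int_0^\tau\Bigl((Q_jx|x)+\sum_{k=1}^N(R_{jk}u_k|u_k)\Bigr)dt.
\end{equation}
Its solutions yield the linear feedback Nash equilibria $u_k=-K_kx$, see
\cite{basar-olsder,engwerda}. A uniformly positive $R_{kk}$ is reduced to the
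identity by a change of the variable $u_k$.

A single Riccati equation with nonnegative weights is solvable for every
$\tau$. Whether this remains true for \eqref{eq:cre} is a basic question in the
theory of these games. To our knowledge it has been open even for matrices,
two players and $R_{12}=R_{21}=0$.
Short intervals were treated by Lukes \cite{lukes} and by Papavassilopoulos and
Cruz \cite{papa-cruz}.
Freiling, Jank and Abou-Kandil \cite{freiling} bounded $P_1+P_2$ by a
comparison argument and obtained global solutions under additional matrix
inequalities, see also \cite[Chapter~6]{abou-kandil}.
Other global results concern scalar states \cite{engwerda} or games with special
structure, such as those of Lacker and Soret \cite{lacker-soret} on
vertex-transitive graphs and of Cirant and Redaelli \cite{cirant-redaelli}.

We prove that in finite dimensions \eqref{eq:cre} is solvable for every $\tau$ if
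\begin{equation}\label{eq:cond}
  0\leq R_{jk}\leq r_NI\quad\text{for all }j,k,
  \qquad\text{where}\qquad r_N=\frac{2N-1}{N-1}.
\end{equation}
No smallness, symmetry or controllability is required, and the coefficients may
depend on time. The standard case $R_{jk}=0$, $j\neq k$, is included.
Neither bound in \eqref{eq:cond} can be relaxed for any $N$.
The result persists when $A$ generates a strongly continuous semigroup and, for
instance, each player has finitely many inputs.

On an infinite horizon, \eqref{eq:cre} is replaced by the algebraic system
\begin{equation}\label{eq:care}
  F^*P_j+P_jF+C_j=0,\qquad j=1,\dots,N,
\end{equation}
and $F$ has to be stable.
Papavassilopoulos, Medanic and Cruz \cite{papa-medanic-cruz} solved
\eqref{eq:care} by a fixed point argument under norm conditions on the
coefficients; for scalar states see again \cite{engwerda}.
We obtain a stabilising solution for an explicit open and dense subset of the
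finite-dimensional games satisfying \eqref{eq:cond}: it is enough that the
players jointly control the system, that $Q_j>0$ and that $0<R_{jk}<r_NI$.
We also cover $R_{jk}=0$ when $(B_1,\dots,B_N)$ is invertible, as it is when
every player steers his own part of the state.
For $R_{jk}=0$ and general $B_k$ we do not settle the algebraic problem.

Our notation follows the treatment of a single Riccati equation by Wyss
\cite{wyss}, who builds on Langer, Ran and van de Rotten \cite{langer-ran-rotten}.
There a solution is viewed as an invariant graph subspace of a Hamiltonian.
One indefinite inner product accounts for its selfadjointness, a second one for
its sign, and boundedness follows by comparison with extremal solutions.
For \eqref{eq:cre}, comparison with a single equation only bounds the total cost
from below. We therefore use determinants, which can be read as measuring volume
in the second inner product.
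A suitable combination of the volumes of $N+1$ graph subspaces is bounded from
above, and a positive matrix that is bounded from below and has bounded
determinant is bounded.

Section~\ref{sec:ham} collects the facts on Hamiltonians that we need, and
Section~\ref{sec:trace} contains the inequality responsible for the constant
$r_N$. Global solvability is proved in Theorem~\ref{theo:global} for matrices
and in Theorem~\ref{theo:hilbert} for operators. The algebraic system is solved
in Theorem~\ref{theo:stat}. The examples in Section~\ref{sec:exam} show that the
constants are optimal and that the exponential factor in our estimate cannot be
avoided.

\section{Hamiltonians and graph subspaces}
\label{sec:ham}

In this section and the next two, $H$ is a complex Hilbert space of finite
dimension. We write $X>0$ if $X$ is positive definite, and call a matrix
\emph{stable} if its eigenvalues lie in the open left half-plane.
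The results of this section are classical, see
\cite{abou-kandil,lancaster-rodman}; we put them in the framework of
\cite{langer-ran-rotten,wyss}.

For $S,C\geq0$ consider on $H\times H$ the Hamiltonian and the two symmetries
\[T=\pmat{A&-S\\-C&-A^*},\qquad J_1=\pmat{0&-iI\\iI&0},\qquad
  J_2=\pmat{0&I\\I&0}.\]
Then $J_1T$ is skew-adjoint, and for $z=(u,v)$ we have
\begin{equation}\label{eq:accr}
  \Real(J_2Tz|z)=-(Cu|u)-(Sv|v)\leq0.
\end{equation}
The form $(J_1\cdot|\cdot)$ vanishes on the graph subspace
$\Gamma(X)=\{(u,Xu)\,|\,u\in H\}$ exactly if $X=X^*$. In that case
$(J_2z|z)=2(Xu|u)$ on $\Gamma(X)$. So if $X>0$, then $\frac12(J_2\cdot|\cdot)$
is a scalar product on $\Gamma(X)$, and $(\det X)^{1/2}$ is the ratio between
the corresponding volume of a parallelepiped in $\Gamma(X)$ and the volume of
its projection to the first component, volumes being square roots of Gram
determinants.

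\begin{prop}\label{prop:graph}
  Let $A$, $S\geq0$, $C\geq0$ be continuous on $[t_0,\tau]$ and let $G\geq0$.
  Then
  \begin{equation}\label{eq:re}
    -X'=A^*X+XA-XSX+C,\qquad X(\tau)=G,
  \end{equation}
  has a unique solution on $[t_0,\tau]$, and $X\geq0$.
  If $G>0$, then $X>0$ and
  \begin{equation}\label{eq:vol}
    -(\log\det X)'=2\Real\tr A-\tr(SX)+\tr(X^{-1}C).
  \end{equation}
\end{prop}
\begin{proof}
  Let $\mathcal U(t)$ consist of the values $z(t)$ of all solutions $z=(u,v)$ of
  $z'=Tz$ with $z(\tau)\in\Gamma(G)$. Then $\dim\mathcal U(t)=\dim H$.
  The flow preserves $(J_1\cdot|\cdot)$, so this form vanishes on
  $\mathcal U(t)$. By \eqref{eq:accr},
  \[\tfrac12(J_2z(t)|z(t))=(Gu(\tau)|u(\tau))
    +\int_t^\tau\bigl((Cu|u)+(Sv|v)\bigr)ds\geq0.\]
  If $u(t)=0$, the left-hand side vanishes. Then $v(\tau)=Gu(\tau)=0$ and $Cu=0$
  on $[t,\tau]$, so that $v'=-A^*v$ and $v(t)=0$.
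  Thus $\mathcal U(t)=\Gamma(X(t))$ with a continuously differentiable
  $X\geq0$, and $X>0$ if $G>0$.
  Differentiating $v=Xu$ gives \eqref{eq:re}. Uniqueness holds since the
  equation is locally Lipschitz, and \eqref{eq:vol} is Jacobi's formula
  $(\log\det X)'=\tr(X^{-1}X')$.
\end{proof}

We will often apply this with $S=0$, when \eqref{eq:re} is a linear Lyapunov
equation.

\begin{lemma}\label{lem:comp}
  Let $B(t):U\to H$ and $K(t):H\to U$ be continuous, where $U$ is a Hilbert
  space, and put $F=A-BK$. If $X$ solves \eqref{eq:re} with $S=BB^*$ and
  \[-W'=F^*W+WF+C+K^*K,\qquad W(\tau)=G,\]
  then $W\geq X$.
\end{lemma}
\begin{proof}
  The difference $\Delta=W-X$ vanishes at $\tau$ and satisfies
  \begin{equation}\label{eq:diff}
    -\Delta'=F^*\Delta+\Delta F+(K-B^*X)^*(K-B^*X).
  \end{equation}
  Hence $\Delta\geq0$ by Proposition~\ref{prop:graph}.
\end{proof}

For constant coefficients we quote the following result, see
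\cite{lancaster-rodman}; operator versions are in \cite[Section~6]{wyss}.
The pair $(A,B)$ is \emph{controllable} if the ranges of $A^mB$,
$0\leq m<\dim H$, span $H$.

\begin{prop}\label{prop:are}
  Let $(A,B)$ be controllable, $S=BB^*$, $C\geq0$, and suppose that $\ker C$
  contains no eigenvector of $A$. Then
  \begin{equation}\label{eq:are}
    A^*X+XA-XSX+C=0
  \end{equation}
  has exactly one selfadjoint solution for which $A-SX$ is stable.
  It satisfies $X>0$, and $\Gamma(X)$ is the spectral subspace of\, $T$ for the
  open left half-plane.
\end{prop}

\section{A trace inequality}
\label{sec:trace}

For $r\geq1$ we put
\begin{equation}\label{eq:mu}
  \mu=\frac{2N}{1+(N-1)r},\qquad \beta=\frac{2(r-1)}{(1+(N-1)r)^2}\geq0.
\end{equation}
Thus $\mu=1$ for $r=r_N$, and $\mu>1$ for $r<r_N$.
Given $W_1,\dots,W_N>0$, let
\begin{equation}\label{eq:WMY}
  \begin{gathered}
    W=\sum_jW_j,\qquad M_j=W_j+r\sum_{k\neq j}W_k,\\
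    V=(\mu+N\beta)\log\det W-\beta\sum_j\log\det(NW_j),\\
    Y_j=(\mu+N\beta)W^{-1}-\beta W_j^{-1}.
  \end{gathered}
\end{equation}
The number $V$ is the combination of volumes mentioned in the introduction, and
$Y_j$ is its gradient with respect to $W_j$.

\begin{lemma}\label{lem:ineq}
  With the notation \eqref{eq:WMY} we have
  \begin{itemize}
  \item[(i)] $V\geq\mu\log\det W$, with equality if\, $W_1=\dots=W_N$;
  \item[(ii)] $\sum_jY_j\leq N\mu W^{-1}$;
  \item[(iii)] $Y_j\leq2M_j^{-1}$.
  \end{itemize}
\end{lemma}
\begin{proof}
  The matrices $\Theta_j=W^{-1/2}W_jW^{-1/2}$ have their spectra in $(0,1]$, and
  their sum is $I$.

  (i): We have $V=\mu\log\det W-\beta\sum_j\log\det(N\Theta_j)$. Since
  $\log s\leq s-1$, the last sum is at most $\sum_j\tr(N\Theta_j-I)=0$.
  It vanishes if all $W_j$ are equal.

  (ii): From $s^{-1}\geq2N-N^2s$ for $s>0$ we get $\sum_j\Theta_j^{-1}\geq N^2I$,
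  that is, $\sum_jW_j^{-1}\geq N^2W^{-1}$. This gives the claim.

  (iii): The function $\varphi(y)=2y/(1+r(y-1))$ is convex on $[1,\infty)$, with
  $\varphi(N)=\mu$ and $\varphi'(N)=-\beta$. It lies above its tangent at $N$,
  which for $y=1/s$ means
  \[\mu+N\beta-\frac{\beta}{s}\leq\frac{2}{s+r(1-s)},\qquad 0<s\leq1.\]
  Now substitute $\Theta_j$ for $s$ and multiply by $W^{-1/2}$ on both sides.
\end{proof}

\begin{prop}\label{prop:trace}
  Let $0\leq P_j\leq M_j$, $K_j=B_j^*P_j$ and $Q\geq0$. Then
  \begin{equation}\label{eq:trace}
    \sum_j\tr\bigl(Y_j(N^{-1}Q+K_j^*K_j)\bigr)\leq\mu\tr(W^{-1}Q)+2h,
  \end{equation}
  where $h=\sum_j\tr(B_j^*P_jB_j)\geq0$.
\end{prop}
\begin{proof}
  The terms containing $Q$ are estimated by Lemma~\ref{lem:ineq}(ii).
  The matrix $M_j^{-1/2}P_jM_j^{-1/2}$ lies between $0$ and $I$ and therefore
  dominates its square. Hence $P_jM_j^{-1}P_j\leq P_j$, and
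  Lemma~\ref{lem:ineq}(iii) yields
  \[\tr(K_jY_jK_j^*)\leq2\tr(B_j^*P_jM_j^{-1}P_jB_j)\leq2\tr(B_j^*P_jB_j).
    \qedhere\]
\end{proof}

The point of \eqref{eq:trace} is that $h$ also appears, with the opposite sign,
in the trace of the matrix $F$ from \eqref{eq:def}:
\begin{equation}\label{eq:trF}
  \tr F=\tr A-h.
\end{equation}

\section{Global solutions}
\label{sec:global}

Let $U=U_1\times\dots\times U_N$, let $B=(B_1,\dots,B_N):U\to H$, and let
$K:H\to U$ have the components $K_k$. Then $F=A-BK$ and
$K^*K=\sum_kK_k^*K_k$. From now on we write
\[Q=\sum_jQ_j,\qquad G=\sum_jG_j.\]

\begin{theo}\label{theo:global}
  Let $\dim H<\infty$, let $A$, $B_k$, $Q_j$, $R_{jk}$ be norm continuous on
  $[0,\tau]$, and suppose that $Q_j,G_j\geq0$ and that \eqref{eq:cond} holds.
  Let $X$ be the solution of \eqref{eq:re} with $S=BB^*$ and $C=Q$, and put
  \[\kappa(t)=\int_t^\tau\tr(B^*XB)\,ds.\]
  \begin{itemize}
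  \item[(i)] The system \eqref{eq:cre} has a unique solution on $[0,\tau]$, and
    \begin{equation}\label{eq:bound}
      0\leq P_j(t)\leq r_Ne^{\kappa(t)}X(t).
    \end{equation}
  \item[(ii)] If $R_{jk}=0$ for $j\neq k$, then
    \begin{equation}\label{eq:poa}
      X(t)\leq\sum_jP_j(t)\leq e^{\kappa(t)}X(t).
    \end{equation}
  \end{itemize}
\end{theo}
\begin{proof}
  (i): The system is a locally Lipschitz differential equation for $N$-tuples of
  selfadjoint matrices. So it has a unique solution on a maximal interval
  $\mathcal I\subset[0,\tau]$ containing $\tau$, and $\mathcal I=[0,\tau]$ if
  this solution is bounded. It is thus enough to prove \eqref{eq:bound} on
  $\mathcal I$.

  We regard $F$, $K_j$ and $C_j$ as given continuous functions on $\mathcal I$.
  Since $C_j\geq0$, Proposition~\ref{prop:graph} with $S=0$ shows $P_j\geq0$.
  Fix $\varepsilon>0$, put $G_\varepsilon=G+\varepsilon I$, and define
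  $X_\varepsilon>0$ and $\kappa_\varepsilon$ like $X$ and $\kappa$, with
  $G_\varepsilon$ in place of $G$. Let $W_j>0$ be the solution of
  \begin{equation}\label{eq:Wj}
    -W_j'=F^*W_j+W_jF+N^{-1}Q+K_j^*K_j,\qquad W_j(\tau)=N^{-1}G_\varepsilon.
  \end{equation}
  We use the notation \eqref{eq:WMY} with $r=r_N$, so that $1+(N-1)r=2N$ and
  $\mu=1$. Summing \eqref{eq:Wj} over $j$ gives
  \begin{equation}\label{eq:W}
    -W'=F^*W+WF+Q+K^*K,\qquad W(\tau)=G_\varepsilon,
  \end{equation}
  and hence $W\geq X_\varepsilon$ by Lemma~\ref{lem:comp}.
  The difference $D_j=M_j-P_j$ satisfies
  \[-D_j'=F^*D_j+D_jF+2Q-Q_j+\sum_{k\neq j}K_k^*(r_NI-R_{jk})K_k\]
  and $D_j(\tau)=2G_\varepsilon-G_j\geq0$. By \eqref{eq:cond} and
  Proposition~\ref{prop:graph} we have $D_j\geq0$, so
  \begin{equation}\label{eq:PM}
    0\leq P_j\leq M_j\leq r_NW.
  \end{equation}

  Now we differentiate $V$. Formula \eqref{eq:vol}, applied to \eqref{eq:Wj} and
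  \eqref{eq:W}, gives
  \[-V'=2\Real\tr F+\sum_j\tr\bigl(Y_j(N^{-1}Q+K_j^*K_j)\bigr).\]
  When we insert \eqref{eq:trace} and \eqref{eq:trF}, the terms $\pm2h$ cancel.
  Using $W^{-1}\leq X_\varepsilon^{-1}$ and then \eqref{eq:vol} for
  $X_\varepsilon$, we find
  \begin{align*}
    -V'&\leq2\Real\tr A+\tr(W^{-1}Q)\leq2\Real\tr A+\tr(X_\varepsilon^{-1}Q)\\
    &=-(\log\det X_\varepsilon)'+\tr(B^*X_\varepsilon B).
  \end{align*}
  By Lemma~\ref{lem:ineq}(i) we have $V(\tau)=\log\det X_\varepsilon(\tau)$ and
  $V\geq\log\det W$. Integration from $t$ to $\tau$ therefore yields
  \[\det\bigl(X_\varepsilon^{-1/2}WX_\varepsilon^{-1/2}\bigr)
    \leq e^{\kappa_\varepsilon}\quad\text{on }\mathcal I.\]
  All eigenvalues of the matrix on the left are at least $1$, so none of them
  exceeds its determinant. Consequently
  \begin{equation}\label{eq:Wbound}
    W\leq e^{\kappa_\varepsilon}X_\varepsilon.
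  \end{equation}
  As $\varepsilon\to0$ we have $X_\varepsilon\to X$ uniformly on $[0,\tau]$, by
  continuous dependence on the terminal value. So \eqref{eq:PM} and
  \eqref{eq:Wbound} imply \eqref{eq:bound}.

  (ii): Here $\sum_jP_j$ solves the differential equation in \eqref{eq:W} with
  terminal value $G$. Hence $X\leq\sum_jP_j\leq W$ by Lemma~\ref{lem:comp} and
  Proposition~\ref{prop:graph}, and we let $\varepsilon\to0$ in
  \eqref{eq:Wbound}.
\end{proof}

\begin{remark}\label{rem:nash}
  For real data the solution is real, by uniqueness.
  If the players $k\neq j$ use $u_k=-K_kx$ and player $j$ uses any
  $u_j\in L^2$, then differentiation of $(P_jx|x)$ shows that his cost
  \eqref{eq:cost} equals
  \[(P_j(0)x(0)|x(0))+\int_0^\tau\|u_j+K_jx\|^2\,dt.\]
  So the feedbacks $-K_kx$ form a Nash equilibrium, and the same holds for every
  other initial time. In the situation of (ii), $(X(0)x(0)|x(0))$ is the least
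  total cost which the players can achieve together. Hence \eqref{eq:poa} bounds
  the price of anarchy, studied for scalar games in \cite{basar-zhu}, by
  $e^{\kappa(0)}$.
\end{remark}

\begin{remark}
  Multiplying the cost of player $j$ by $\alpha_j>0$ does not change the
  equilibria. Without the normalisation $R_{kk}=I$, it therefore suffices that
  $0\leq\alpha_jR_{jk}\leq r_N\alpha_kR_{kk}$ for some positive constants
  $\alpha_j$. For two players with $0\leq R_{12}\leq aR_{22}$ and
  $0\leq R_{21}\leq bR_{11}$, such constants exist whenever $ab\leq9$.
\end{remark}

\section{Operator solutions}
\label{sec:hilbert}

The dimension of $H$ does not appear in \eqref{eq:bound}, and this allows us to
pass to operators. Let $H$ and $U_k$ be separable Hilbert spaces, let $A$
generate a strongly continuous semigroup $E(t)$ on $H$, and let $B_k$, $Q_j$,
$G_j$, $R_{jk}$ be bounded and independent of time.
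The Hilbert--Schmidt norm is denoted by $\|\cdot\|_2$.

\begin{definition}
  A \emph{mild solution} of \eqref{eq:cre} is an $N$-tuple $P$ of strongly
  continuous functions with bounded selfadjoint values such that
  \begin{equation}\label{eq:mild}
    P_j(t)=E(\tau-t)^*G_jE(\tau-t)+\int_t^\tau E(s-t)^*\Psi_j(P(s))E(s-t)\,ds,
  \end{equation}
  where $\Psi_j(P)=C_j-P_jBK-K^*B^*P_j$ and the integral is taken strongly.
\end{definition}

Since $\Psi_j$ is Lipschitz on bounded sets, Gronwall's inequality shows that
there is at most one mild solution. The next lemma is the usual approximation
argument for Riccati equations, compare \cite{bensoussan}.

\begin{lemma}\label{lem:approx}
  Consider a sequence of data $E_n$, $B_k^n$, $Q_j^n$, $G_j^n$ with fixed
  $R_{jk}$ and $\|E_n(t)\|\leq M$ on $[0,\tau]$. Suppose that these operators and
  their adjoints converge strongly to $E(t)$, $B_k$, $Q_j$, $G_j$ and their
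  adjoints. If there are corresponding mild solutions $P^n$ on $[0,\tau]$ with
  $0\leq P_j^n\leq LI$, then \eqref{eq:mild} has a solution $P$ on $[0,\tau]$,
  and $P_j^n(t)\to P_j(t)$ strongly for every $t$.
\end{lemma}
\begin{proof}
  Consider the strongly continuous selfadjoint $N$-tuples on $[\tau-\delta,\tau]$
  with the supremum of the operator norms. There is $\delta>0$, depending only on
  $L$, $M$ and a common bound for the coefficients, such that for all terminal
  values of norm at most $L$ the right-hand side of \eqref{eq:mild} maps the
  closed ball of radius $M^2L+1$ into itself with Lipschitz constant $1/2$.
  This holds for each $n$ and for the limit data. The Picard iterates starting at
  $0$ thus converge, at a rate independent of $n$, to $P^n$ and to a solution $P$
  of the limit problem, respectively.
  By induction and dominated convergence, each iterate converges strongly for
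  every $t$ as $n\to\infty$. Hence $P_j^n(t)\to P_j(t)$ strongly, and in
  particular $0\leq P_j(\tau-\delta)\leq LI$. We repeat the argument with terminal
  time $\tau-\delta$ and reach $0$ in finitely many steps. By the semigroup law
  the pieces form a mild solution.
\end{proof}

\begin{theo}\label{theo:hilbert}
  Let $Q_j,G_j\geq0$ and let \eqref{eq:cond} hold. Suppose that all $B_k$ are
  Hilbert--Schmidt, or that all $Q_j$ and $G_j$ are of trace class.
  Then, for every $\tau>0$, \eqref{eq:cre} has a unique mild solution on
  $[0,\tau]$. It satisfies
  \begin{equation}\label{eq:hbound}
    0\leq P_j(t)\leq r_Ne^{\nu}Z(t),
  \end{equation}
  where
  \begin{align*}
    Z(t)&=E(\tau-t)^*GE(\tau-t)+\int_0^{\tau-t}E(s)^*QE(s)\,ds,\\
    \nu&=\int_0^\tau\Bigl(\|G^{1/2}E(s)B\|_2^2
      +(\tau-s)\|Q^{1/2}E(s)B\|_2^2\Bigr)ds<\infty.
  \end{align*}
\end{theo}
\begin{proof}
  If $\dim H<\infty$, then $X\leq Z$ by Lemma~\ref{lem:comp} with $K=0$. Since
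  $\nu=\int_0^\tau\tr(B^*ZB)\,dt$, the claim follows from
  Theorem~\ref{theo:global}.

  For the general case we note that if $D_n\to D$ and $D_n^*\to D^*$ strongly,
  then $Q^{1/2}D_nB\to Q^{1/2}DB$ in the Hilbert--Schmidt norm, because one of
  the outer factors is Hilbert--Schmidt. The same holds with $G$ in place of $Q$.

  Let first $A$ be bounded. Choose orthogonal projections $\Pi_n$ of finite rank
  with $\Pi_n\to I$ strongly, and use the data $A_n=\Pi_nA\Pi_n$, $\Pi_nB_k$,
  $\Pi_nQ_j\Pi_n$, $\Pi_nG_j\Pi_n$. The solutions on $\Pi_nH$, extended by zero,
  are mild solutions on $H$ and satisfy \eqref{eq:hbound} with the corresponding
  $Z_n$ and $\nu_n$. These arise from $Z$ and $\nu$ on replacing $E(s)$ by
  $\Pi_ne^{sA_n}\Pi_n$. Hence the $Z_n$ are uniformly bounded, $Z_n(t)\to Z(t)$
  strongly, and $\nu_n\to\nu$ by dominated convergence.
  Lemma~\ref{lem:approx} gives a mild solution, and \eqref{eq:hbound} passes to
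  the limit.

  For unbounded $A$ we apply this to the Yosida approximations
  $A_n=nA(n-A)^{-1}$, $n$ large, and keep the other data. The operators $e^{tA_n}$
  are uniformly bounded on $[0,\tau]$, and they and their adjoints converge
  strongly to $E(t)$ and $E(t)^*$. Again $Z_n(t)\to Z(t)$ strongly and boundedly
  and $\nu_n\to\nu$, so Lemma~\ref{lem:approx} completes the proof.
\end{proof}

\section{Stationary solutions}
\label{sec:stat}

Now let $H$ and all $U_k$ be finite-dimensional, $n=\dim H$, and let the
coefficients be constant. Recall that for stable $F$ the equation
$F^*D+DF+C=0$ has the unique solution $D=\int_0^\infty e^{tF^*}Ce^{tF}dt$,
which increases with $C$.

\begin{theo}\label{theo:stat}
  Let $(A,B)$ be controllable, $Q_j\geq0$ and $0\leq R_{jk}<r_NI$.
  Suppose that
  \begin{itemize}
  \item[(a)] all $R_{jk}>0$, and the $Q_j$ have the same kernel, which contains
    no eigenvector of $A$, or
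  \item[(b)] all $Q_j>0$, and $B:U\to H$ is invertible.
  \end{itemize}
  Then \eqref{eq:care} has a solution with all $P_j>0$ and $F$ stable.
  For real data there is a real solution of this kind.
\end{theo}

We will deform the game into one in which all players have the same cost, so
that the solution is given by a single invariant graph subspace.
For $0\leq\theta\leq1$ let
\[Q_j^\theta=(1-\theta)Q_j+\theta Q,\qquad
  R_{jk}^\theta=(1-\theta)R_{jk}+\theta I,\]
and let $f_\theta(P)$ be the $N$-tuple of left-hand sides of \eqref{eq:care} for
these weights; $C_j$ is formed accordingly.
We have $Q_j\leq Q_j^\theta\leq Q$, and we can fix $r\in[1,r_N)$ with
$R_{jk}^\theta\leq rI$ for all $j,k,\theta$.
Condition (a) or (b) is preserved. The hypotheses of the theorem are assumed in
the next two lemmas.

\begin{lemma}\label{lem:stable}
  If $f_\theta(P)=0$ and all $P_j\geq0$, then all $P_j>0$ and $F$ is stable.
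\end{lemma}
\begin{proof}
  No eigenvector of $F$ lies in $\ker C_j$. In case (b) this kernel is trivial.
  In case (a), $C_jx=0$ implies $Q_jx=0$ and $Kx=0$, hence $Fx=Ax$.

  If $P_jx=0$, then \eqref{eq:care} gives $(C_jx|x)=0$, so $C_jx=0$ and
  $P_jFx=0$. Thus $\ker P_j$ is an $F$-invariant subspace of $\ker C_j$ and must
  be trivial. Finally, $Fx=\lambda x$ with $x\neq0$ implies
  $2\Real\lambda\,(P_jx|x)=-(C_jx|x)<0$.
\end{proof}

\begin{lemma}\label{lem:apriori}
  There is $L>0$ such that $P_j<LI$ whenever $0\leq\theta\leq1$,
  $f_\theta(P)=0$ and all $P_j\geq0$.
\end{lemma}
\begin{proof}
  By Lemma~\ref{lem:stable}, $P_j>0$ and $F$ is stable. All bounds and constants
  below are independent of $\theta$ and $P$.

  \emph{Step 1: $h$ is bounded.}
  Let $q=\|Q\|+1$, define $W_j>0$ by
  \[F^*W_j+W_jF+N^{-1}qI+K_j^*K_j=0,\]
  and use the notation \eqref{eq:mu}, \eqref{eq:WMY}; now $\mu>1$.
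  The matrix $D_j=M_j-P_j$ satisfies
  \[-F^*D_j-D_jF=\frac{1+(N-1)r}{N}\,qI-Q_j^\theta
    +\sum_{k\neq j}K_k^*(rI-R_{jk}^\theta)K_k\geq0,\]
  so $P_j\leq M_j$. Multiplying the equations for $W_j$ and $W$ by $W_j^{-1}$ and
  $W^{-1}$ and taking traces, we get
  \[\tr\bigl(W_j^{-1}(N^{-1}qI+K_j^*K_j)\bigr)
    =\tr\bigl(W^{-1}(qI+K^*K)\bigr)=-2\Real\tr F.\]
  Proposition~\ref{prop:trace}, with $qI$ in place of $Q$, thus reads
  $-2\mu\Real\tr F\leq\mu q\tr W^{-1}+2h$. By \eqref{eq:trF},
  \[2(\mu-1)h\leq\mu\bigl(2\Real\tr A+q\tr W^{-1}\bigr).\]
  Let $X_q>0$ be given by Proposition~\ref{prop:are} for $C=qI$. The constant
  matrix $\Delta=W-X_q$ satisfies \eqref{eq:diff} with $\Delta'=0$. As $F$ is
  stable, $W\geq X_q$. Hence $h$ and $\tr F$ are bounded.

  \emph{Step 2: there is a constant $c$ with $P_j\leq cP_k$ for all $j,k$.}
  It suffices to show $C_j\leq cC_k$. In case (a), each $C_j$ lies between two
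  fixed positive multiples of $Q+K^*K$, and we are done.

  In case (b) we have $C_j\geq\gamma I+K_j^*K_j$ with a constant $\gamma>0$, so
  it is enough to bound $K$. We start with a form of Kalman's return difference
  inequality \cite{kalman}. For $\omega\in\bbR$ let
  $\Phi(\omega)=(i\omega-F)^{-1}$, and for $v\in U_j$ let $x=\Phi(\omega)B_jv$.
  By \eqref{eq:care},
  \[\gamma\|x\|^2+\|K_jx\|^2\leq(C_jx|x)=2\Real(P_jx|(i\omega-F)x)
    =2\Real(K_jx|v).\]
  This gives $\gamma\|x\|^2\leq\|v\|^2$ and $\|K_jx\|\leq2\|v\|$.
  Since $B$ is invertible, $\Phi(\omega)$ is bounded uniformly in $\omega$, and
  \[|\tr(BK\Phi(\omega))|=\Bigl|\sum_j\tr(K_j\Phi(\omega)B_j)\Bigr|\leq2n.\]
  From $BK\Phi(\omega)=I+(A-i\omega)\Phi(\omega)$ we conclude that
  $|\omega\tr\Phi(\omega)|\leq c_1$ for a constant $c_1$.
  Let $\lambda$ be an eigenvalue of $F$ and choose $\omega=\Imag\lambda$.
  All eigenvalues of $\Phi(\omega)$ have positive real part and one of them is
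  $1/|\Real\lambda|$. Therefore
  \[|\Imag\lambda|\leq c_1|\Real\lambda|\leq c_1|\Real\tr F|.\]
  By Step~1 the spectrum of $F$ is bounded, and so is $\det F$. The singular
  values of $F$ are bounded away from zero because $F^{-1}=-\Phi(0)$, and their
  product is $|\det F|$. Hence $F$ and $K=B^{-1}(A-F)$ are bounded.

  \emph{Step 3: $P_1$ is bounded.}
  Put
  \[\widehat A=P_1^{1/2}AP_1^{-1/2},\quad \widehat F=P_1^{1/2}FP_1^{-1/2},\quad
    \widehat B=P_1^{1/2}B,\quad \widehat K=KP_1^{-1/2}.\]
  Step~2 gives $P_1\leq cP_k$ and $P_kP_1^{-1}P_k\leq cP_k$, so
  $\|\widehat B\|_2^2\leq ch$ and $\|\widehat K\|_2^2\leq ch$.
  The matrix $\widehat F+\widehat F^*=-P_1^{-1/2}C_1P_1^{-1/2}$ is nonpositive and
  has the bounded trace $2\Real\tr F$; it is thus bounded.
  Since $\widehat A=\widehat F+\widehat B\widehat K$, also
  $\widehat A+\widehat A^*$ is bounded. Now
  \[2\|\widehat A\|_2^2=\|\widehat A+\widehat A^*\|_2^2-2\Real\tr(A^2)\]
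  shows that $\widehat A$ is bounded, and hence so are the matrices
  $P_1^{1/2}A^mB=\widehat A^m\widehat B$ for $0\leq m<n$.
  By controllability $P_1$ is bounded, and by Step~2 all $P_j$ are.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:stat}]
  In the real vector space of $N$-tuples of selfadjoint matrices consider the
  bounded open set $\Omega=\{P\,|\,0<P_j<LI\text{ for all }j\}$.
  By the two lemmas, no $f_\theta$ vanishes on $\partial\Omega$. The Brouwer
  degree $\deg(f_\theta,\Omega,0)$ is therefore independent of $\theta$.

  For $\theta=1$ all $C_j$ equal $Q+K^*K$. At a zero of $f_1$ in $\Omega$ the
  matrix $F$ is stable, so all $P_j$ coincide. Their common value $X$ satisfies
  $K=B^*X$ and is the solution from Proposition~\ref{prop:are} with $C=Q$.
  Conversely, this solution yields a zero $(X,\dots,X)$ of $f_1$, which lies in
  $\Omega$ by Lemma~\ref{lem:apriori}.
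  In the derivative of $f_1$ at this point the terms coming from the variation of
  $K$ cancel, since $K=B^*X$. What remains is the map
  \[(D_j)_j\mapsto(F^*D_j+D_jF)_j,\]
  which is invertible. So the degree is $\pm1$, and $f_0$ has a zero in $\Omega$.
  There $F$ is stable by Lemma~\ref{lem:stable}.
  For real data $X$ is real by uniqueness, and the same argument applies in the
  space of real symmetric matrices.
\end{proof}

\begin{remark}
  As in Remark~\ref{rem:nash}, the feedbacks $-K_kx$ form a Nash equilibrium on
  $[0,\infty)$ with respect to all deviations for which $x(t)\to0$.
  The $Q_j$ enter $f_0$ as additive constants. By Sard's theorem, for almost every
  choice of positive definite $Q_1,\dots,Q_N$ all zeros are thus nondegenerate.
  As the degree is $\pm1$, the number of solutions in Theorem~\ref{theo:stat} is
  then finite and odd.
\end{remark}

\section{Examples}
\label{sec:exam}

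The first two examples concern the bounds on $R_{jk}$. In both, $H=U_k=\bbC$,
$A=0$, and $R_{jk}=r\in\bbR$ for $j\neq k$. The third example concerns the size
of the solution. A dot denotes the derivative with respect to $s=\tau-t$.

\begin{example}\label{ex:sharp}
  Let $Q_j=0$. If $r>r_N$, take $B_k=G_k=1$. By uniqueness all $P_j$ equal one
  function $p$, and
  \[\dot p=\bigl(1+(N-1)r-2N\bigr)p^2=(N-1)(r-r_N)p^2,\qquad p|_{s=0}=1.\]
  So $p$ blows up in finite time.

  If $r<0$, take $B_1=(2/|r|)^{1/2}$, $B_2=G_2=1$, and let all other $B_k$ and
  $G_k$ be zero. As long as the solution exists, $y=-B_1^2P_1$ satisfies
  \[\dot y=y^2-2yP_2+2P_2^2\geq\tfrac12y^2.\]
  At $s=0$ we have $y=0$ and $\dot y=2$. Hence $y$ becomes positive, and the
  solution cannot exist for all $s>0$.

  Together with Theorem~\ref{theo:global} this shows that all finite-dimensional
  $N$-player games with $Q_j,G_j\geq0$ and $R_{jk}=rI$, $j\neq k$, are solvable on
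  all horizons if and only if $0\leq r\leq r_N$.
\end{example}

\begin{example}
  Let $B_k=Q_k=1$. The sum of the equations \eqref{eq:care} is
  \[N-2\Bigl(\sum_kP_k\Bigr)^2+\bigl(1+(N-1)r\bigr)\sum_kP_k^2=0.\]
  For $r\geq r_N$ the left-hand side is at least $N$ by the Cauchy--Schwarz
  inequality, so there is no selfadjoint solution at all. The strict inequality
  $R_{jk}<r_NI$ in Theorem~\ref{theo:stat} is therefore needed.
\end{example}

\begin{example}
  Let $H=\bbC^N$ with standard basis $(e_k)$, $U_k=\bbC$, $B_k=e_k$, $A=Q_j=0$ and
  $R_{jk}=0$ for $j\neq k$. For a matrix $\Lambda$ put
  $G_j=\Lambda^*e_je_j^*\Lambda$, so that player $j$ steers $x_j$ and pays
  $|(\Lambda x(\tau))_j|^2$ at the end. If $\Lambda$ is a multiple of the random
  walk Laplacian of a graph, then \eqref{eq:cre} is the system which was solved in
  \cite{lacker-soret} for vertex-transitive graphs.
  Theorem~\ref{theo:global} provides a solution for every $\Lambda$ and every
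  $\tau$.

  Now let $\Lambda=I-4D$, where $De_k=e_{k+1}$ for $k<N$ and $De_N=0$. Put
  \[K=(I+s\Lambda)^{-1}\Lambda,\qquad P_j=(1+s)K^*e_je_j^*K.\]
  The matrix $K$ is triangular with diagonal entries $1/(1+s)$, so
  $B_j^*P_j=e_j^*K$ and $F=-K$. From $\dot K=-K^2$ we get
  $\dot P_j=F^*P_j+P_jF+K_j^*K_j$, and thus $P$ solves \eqref{eq:cre}.
  At $s=1$ we have $K=I-\frac12\sum_{m\geq0}(2D)^m$ and hence
  \[(P_Ne_1|e_1)=2\cdot4^{N-2}.\]
  On the other hand $B=I$ and $X\leq G=\Lambda^*\Lambda\leq25I$, so that
  $\kappa\leq25N$ at $s=1$. Exponential growth in $\kappa$ therefore does occur in
  \eqref{eq:bound} and \eqref{eq:poa}, and the trace in the definition of $\kappa$
  cannot be replaced by the operator norm.
\end{example}

\end{document}
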